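# Sharp dimension conditions for tapered covariance matrix estimation and the multivariate linear process bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multivariate linear process bootstrap (MLPB) of Jentsch and Politis [*Ann. Statist.* **43** (2015) 1117–1140] has been justified for the sample mean only for dimensions $d=o(n^{1/5})$. We determine how fast $d$ may grow, leaving the algorithm unchanged. Let $l$ be the banding parameter. First, under the assumptions of that paper, with autocovariances summable against $|h|^g$, validity holds for all admissible processes if and only if $dl=o(\sqrt n)$ and $d=O(l^g)$. Second, for nonlinear processes with $q\ge4$ moments and weak dependence in every direction, $d(l+n^{2/q})=o(n)$ suffices up to logarithms. For sub-Gaussian linear processes, $l(d+\log l)=o(n)$ suffices. We also obtain operator norm rates for the tapered covariance estimator and justify simultaneous inference on all $d$ means. Third, the order $n/l$ cannot be improved: the MLPB fails for Gaussian white noise once $dl/n$ exceeds an explicit constant.

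## 1. Introduction

Bootstrap methods for time series are surveyed by Lahiri (2003) and Kreiss and Paparoditis (2011). In high dimensions, multiplier-type methods for the mean are valid even for $d\gg n$; cf. Zhang and Wu (2017) and Chang, Chen and Wu (2024). The linear process bootstrap of McMurry and Politis (2010) has a more demanding aim, since it generates a new series that imitates the entire covariance structure of the data. It estimates the covariance matrix of the sample with a flat-top taper, whitens the data by the Cholesky factor, resamples the whitened values and colors them again.

Jentsch and Politis (2015), abbreviated JP, extended the method to $d$-variate series. Their Theorem 5.1 bounds the operator norm error of the tapered estimator by $d^2l/\sqrt n$ plus a bias term. Their Theorem 5.2 gives validity for linear combinations of the sample mean if $l\to\infty$ and, for some $k\to\infty$,
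$$
d^2\log^2(dn)\Big(\frac l{\sqrt n}+\frac1{l^g}+\frac1{k^g}\Big)+\frac{d^5k^4}{n}\to0. \tag{1.1}
$$
This forces $d=o(n^{g/(5g+8)})$. We know of no later improvement for this procedure.

More is known about the estimation problem. Sharp univariate rates are due to Xiao and Wu (2012) and Cai, Ren and Zhou (2013). Zhang and Wu (2021) give entrywise bounds for high-dimensional spectral estimates, and Han and Li (2020) treat a single autocovariance matrix in operator norm. Wu (2026) bounds a Bartlett-tapered block estimator through Euclidean moment and dependence measures. Closest to our needs is Lamperski (2023), who obtains the operator norm rate $\sqrt{l(d+\log l)/n}$ for lag-window estimators of Gaussian and sub-Gaussian linear processes.

Here we replace (1.1) by a condition that is necessary and sufficient under the assumptions of JP. We then pass to directional dependence conditions. Under these we obtain the leading rate $\sqrt{dl/n}$, up to a logarithm, without linearity or light tails, and we show that the MLPB works for $d$ of almost linear order.

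The main new tool is a bootstrap central limit theorem that does not compare the estimated and the true Cholesky factor. Earlier proofs make this comparison by the perturbation bound of Drmač, Omladič and Veselić (1994); see, for example, Wang and Politis (2020). We use only that the estimator is banded, block Toeplitz and well conditioned.

Section 2 contains the assumptions and the operator norm bounds, and Section 3 recalls the algorithm. Validity is treated in Section 4 and failure in Section 5. All proofs are in the Appendix.

## 2. Preliminaries

For each $n$ we observe $X_1,\dots,X_n$ from a strictly stationary process in $\mathbb R^d$, $d=d(n)$, with mean $\mu$ and autocovariances $C(h)=\operatorname{Cov}(X_{t+h},X_t)$. Put $Y_t=X_t-\bar X$ and $\hat C(h)=n^{-1}\sum_tY_{t+h}Y_t^T$, summing over $1\le t,t+h\le n$. The stacked sample has covariance matrix $\Gamma=(C(s-t))_{s,t=1}^n$.

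We write $|\cdot|$ for the Euclidean or Frobenius norm, $\rho(\cdot)$ for the operator norm and $\|\cdot\|_q$ for the $L^q$ norm. Constants implicit in $\lesssim$ do not depend on $n,d,l$. For a unit vector $b\in\mathbb R^d$, let
$$
J=n^{-1/2}\mathbf 1_n\otimes I_d,\qquad a=Jb,\qquad v^2=a^T\Gamma a=\operatorname{Var}(\sqrt n\,b^T\bar X).
$$

### 2.1. Assumptions

The first group of assumptions is that of JP. All constants are independent of $n$.

**(A1)** With $\gamma(h)=\sup_n\max_{i,j}|C_{ij}(h)|$, we have $\sum_h(1+|h|)^g\gamma(h)<\infty$ for a given $g\ge0$.

**(A2)** For all $i,j$ and $|h|<n$,
$$\Big\|\sum_{t=1}^n(X_{i,t+h}-\bar X_i)(X_{j,t}-\bar X_j)-nC_{ij}(h)\Big\|_2\le M\sqrt n.$$

**(A3)** For large $n$, the eigenvalues of $\Gamma$ lie in a fixed compact subset of $(0,\infty)$.

**(A4)** $\max_i\|X_{i,0}-\mu_i\|_4\le M$.

**(A5)** For every sequence of unit vectors $b$, $\sqrt n\,b^T(\bar X-\mu)/v$ converges in law to $N(0,1)$.

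In place of (A4), JP assume

**(A4′)** $\sum_{j\ge0}\sup_{n,i}\|P_0X_{i,j}\|_4<\infty$ and $\max_i\|\bar X_i-\mu_i\|_4=O(n^{-1/2})$.

Here $P_k=E(\cdot|\mathcal F_k)-E(\cdot|\mathcal F_{k-1})$ and $\mathcal F_k=\sigma(X_t,t\le k)$. As is customary, we understand (A4′) to include $E(X_0|\mathcal F_{-\infty})=\mu$. Then $X_0-\mu=\sum_{j\ge0}P_{-j}X_0$, so (A4′) implies (A4).

The second group controls all directions rather than all coordinates. It uses a directional form of the dependence measure of Wu (2005); cf. Krampe and Paparoditis (2022).

**(B)** $X_t=H_n(e_t,e_{t-1},\dots)$ with i.i.d. $e_t$. Let $X_j'$ be $X_j$ with $e_0$ replaced by an independent copy. For a fixed $q\ge4$,
$$
\delta(j)=\sup_{|u|=1}\|u^T(X_j-X_j')\|_q\qquad\text{satisfies}\qquad\sum_{j\ge0}(1+j)\delta(j)\le M .
$$

**(L)** $X_t=\mu+\sum_{j\ge0}B_je_{t-j}$ with $\sum_j(1+j)\rho(B_j)\le M$. The $e_t$ are i.i.d. with independent, standardized, uniformly sub-Gaussian coordinates.

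Condition (L) implies (B). Condition (B) also holds if the filter in (L) is applied to independent univariate nonlinear series that satisfy (B) uniformly.

### 2.2. Operator norm convergence of the tapered estimator

Let $\kappa$ be even with $|\kappa|\le1$, equal to one on $[-1,1]$ and zero outside $[-c_\kappa,c_\kappa]$. For $l\ge1$ put
$$
\kappa_l(h)=\kappa(h/l),\qquad m=\lfloor c_\kappa l\rfloor,\qquad \hat\Gamma=\big(\kappa_l(s-t)\hat C(s-t)\big)_{s,t=1}^n .
$$
Let $\hat D$ be the diagonal of $\hat\Gamma$, and fix $\varepsilon>0$ and $\beta>1/2$. The positive definite version $\hat\Gamma^\varepsilon$ of JP replaces each eigenvalue $x$ of $\hat D^{-1/2}\hat\Gamma\hat D^{-1/2}$ by $\max(x,\varepsilon n^{-\beta})$ and then undoes the scaling. In particular, $\hat\Gamma^\varepsilon\succeq\hat\Gamma$.

**Theorem 2.1.**

(i) *Under* (A1), (A2), (A4) *and $l\le\sqrt n$,*
$$
\|\rho(\hat\Gamma-\Gamma)\|_2\lesssim\frac{dl}{\sqrt n}+d\sum_{h>l}\gamma(h).
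$$

(ii) *Under* (B), *if $\kappa$ is Lipschitz and $dl\log^2n\le n$,*
$$
\|\rho(\hat\Gamma-\Gamma)\|_2\lesssim\sqrt{\frac{dl}n}\,\log n+\frac{d\log^3n}{n^{1-2/q}}+\sum_{h>l}\rho(C(h)).
$$
*The last sum is at most $M^2/l$.*

(iii) *Under* (L) *and $l(d+\log l)\le n$,*
$$
\rho(\hat\Gamma-\Gamma)=O_P\Big(\sqrt{l(d+\log l)/n}+\sum_{h>l}\rho(C(h))\Big).
$$

*In each case, if* (A3) *holds and the bound tends to zero, then $P(\hat\Gamma^\varepsilon=\hat\Gamma)\to1$, and $\rho((\hat\Gamma^\varepsilon)^{-1}-\Gamma^{-1})$ has the same rate in probability.*

Part (i) is elementary and improves the rate of JP by a factor $d$. Part (iii) is Lamperski's bound with an estimated mean. The substantial new statement is (ii).

**Remark 2.1.** Both stochastic terms in (ii) are needed, apart from logarithms. For standard Gaussian white noise with $d\ge2$, the first column of $\hat\Gamma-\Gamma$ contains $\hat C_{i1}(h)$ for $i\ge2$ and $0\le h\le l$. Each has second moment $(1+o(1))/n$, so $\|\rho(\hat\Gamma-\Gamma)\|_2\gtrsim\sqrt{dl/n}$.

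Next, take i.i.d. vectors of random signs and multiply each, independently with probability $1/n$, by $n^{1/q}$. Then (B) and (A3) hold. Yet $\rho(\hat\Gamma)\ge\max_t|Y_t|^2/n\gtrsim d/n^{1-2/q}$ with probability bounded away from zero. Consistency therefore fails for $d\gg n^{1-2/q}$.

## 3. The bootstrap procedure

We study the basic algorithm of JP, with resampling of scalar residuals.

*Step 1.* Stack $Y_1,\dots,Y_n$ into $Y\in\mathbb R^{dn}$.

*Step 2.* Compute the Cholesky factorization $\hat\Gamma^\varepsilon=LL^T$ and put $W=L^{-1}Y$.

*Step 3.* Put $Z_i=(W_i-\bar W)/\hat\sigma_W$, where $\bar W$ and $\hat\sigma_W^2$ are the empirical mean and variance of the $dn$ entries of $W$.

*Step 4.* Draw $Z_1^*,\dots,Z_{dn}^*$ with replacement from $Z_1,\dots,Z_{dn}$.

*Step 5.* Split $Y^*=LZ^*$ into $Y_1^*,\dots,Y_n^*\in\mathbb R^d$.

The bootstrap variance of $\sqrt n\,b^T\bar Y^*$ is $\hat v^2=a^T\hat\Gamma^\varepsilon a$. We call the MLPB *valid* if the conclusion of Theorem 5.2 of JP holds. That is, for every sequence of unit vectors $b$, we have $\hat v^2-v^2=o_P(1)$ and
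$$
\sup_x\Big|P\{\sqrt n\,b^T(\bar X-\mu)/v\le x\}-P^*\{\sqrt n\,b^T\bar Y^*/\hat v\le x\}\Big|=o_P(1).
$$

## 4. Bootstrap consistency for increasing time series dimension

### 4.1. A central limit theorem in the bootstrap world

The first result has no dependence assumption and does not require $\hat\Gamma$ to be consistent.

**Theorem 4.1.** *Suppose that* (A4) *holds, that $dl=o(n)$, and that $P(\lambda I\preceq\hat\Gamma\preceq\Lambda I)\to1$ for some constants $0<\lambda<\Lambda$. Then*
$$
\sup_{|b|=1}\sup_x\big|P^*\{\sqrt n\,b^T\bar Y^*/\hat v\le x\}-\Phi(x)\big|=o_P(1).
$$

### 4.2. The exact range under coordinatewise assumptions

**Theorem 4.2.**

(i) *Under* (A1)–(A5), *the MLPB is valid if $dl/\sqrt n+d\sum_{h>l}\gamma(h)\to0$.*

(ii) *Fix $g>0$, a taper, and sequences $d\to\infty$ and $l\to\infty$ with $l=o(n)$. The MLPB is valid for every sequence of processes satisfying* (A1)–(A5) *if and only if*
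$$
dl=o(\sqrt n)\qquad\text{and}\qquad d=O(l^g). \tag{4.1}
$$
*The same is true with* (A4′) *in place of* (A4).

Thus a suitable banding parameter exists exactly when $d=o(n^{g/(2g+2)})$. For $g=1$ the exponent rises from $1/13$ under (1.1) to $1/4$. As $g\to\infty$, it rises from $1/5$ to $1/2$.

### 4.3. Dimensions of almost linear order

The example showing that $dl=o(\sqrt n)$ is necessary has a nonergodic component, spread so thinly over the coordinates that (A2) does not detect it. Condition (B) excludes this and permits much larger dimensions.

**Theorem 4.3.** *Assume* (A3) *and $l\to\infty$. The MLPB is valid in each of the following cases:*

(i) (B) *holds, $\kappa$ is Lipschitz, and $d\,(l\log^2n+n^{2/q}\log^3n)=o(n)$;*

(ii) (L) *holds and $l(d+\log l)=o(n)$.*

Here (A5) is proved rather than assumed, and $l$ may diverge arbitrarily slowly. Under (L), every sequence $d=o(n)$ is therefore admissible for a suitable $l$.

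### 4.4. Simultaneous inference

The results so far concern one linear combination at a time. In nearly the same range, the MLPB also yields simultaneous confidence intervals. Let $\hat v_j$ be $\hat v$ for the $j$th coordinate vector.

**Theorem 4.4.** *Assume* (A3) *and* (B), *with $\kappa$ Lipschitz. Let $d\to\infty$, $l/\log^2n\to\infty$ and $d(l+n^{2/q})=O(n^{1-\eta})$ for some $\eta\in(0,1)$. Then*
$$
\sup_x\Big|P\Big\{\max_j\frac{\sqrt n|\bar X_j-\mu_j|}{\hat v_j}\le x\Big\}-P^*\Big\{\max_j\frac{\sqrt n|\bar Y_j^*|}{\hat v_j}\le x\Big\}\Big|=o_P(1).
$$

## 5. Bootstrap inconsistency for larger dimensions

For a Lipschitz taper define
$$
\chi=-\min_{u\in\mathbb R}\int\kappa(x)\cos(ux)\,dx .
$$
Then $\chi>0$. Otherwise $\kappa$ would be a characteristic function equal to one near the origin, hence everywhere.

**Theorem 5.1.** *Let $X_t$ be i.i.d. $N(0,I_d)$ and $b=d^{-1/2}\mathbf 1_d$, so that $v^2=1$. Let $\kappa$ be Lipschitz, $l\to\infty$, $l=o(n)$ and $\liminf dl/n>1/\chi$. Then $P(\hat v^2\ge1+c_0)\to1$ for some $c_0>0$. In particular, the MLPB is not valid.*

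For the trapezoidal taper used by JP, the integral is $2(\cos u-\cos2u)/u^2$. Taking $u=\pi$ shows that failure occurs whenever $dl\ge2.5\,n$. The cause is the eigenvalue correction, since the uncorrected value $a^T\hat\Gamma a$ remains consistent.

**Remark 5.1.** For $d\ge\log l$, Theorems 4.3(ii) and 5.1 identify $n/l$ as the critical order of the dimension. We do not determine the critical constant. Also, the term $n^{2/q}$ is shown to be necessary only for covariance estimation, not for the bootstrap.

## Appendix: Proofs

We take $\mu=0$ and use the following known facts.

**(F1)** [Chen, Gittens and Tropp (2012), Theorem A.1, after symmetrization and Hermitian dilation.] Let $A_j$ be independent random matrices of equal size, with at most $N\ge3$ rows and columns. Put $\sigma^2=\max\{\rho(\sum_jEA_jA_j^H),\rho(\sum_jEA_j^HA_j)\}$. For $s\in\{2,4\}$,
$$
\Big\|\rho\Big(\sum_j(A_j-EA_j)\Big)\Big\|_s\lesssim\sigma\sqrt{\log N}+\big\|\max_j\rho(A_j)\big\|_s\log N .
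$$

**(F2)** A block Toeplitz matrix $(A(s-t))$ has operator norm at most $\sup_\omega\rho(\sum_hA(h)e^{-ih\omega})\le\sum_h\rho(A(h))$. By Bernstein's inequality, the supremum norm of a matrix-valued trigonometric polynomial of degree at most $k$ is at most twice its maximum over $8k$ equispaced points. Xiao and Wu (2012) use this reduction for $d=1$.

**(F3)** [Lamperski (2023), Corollary 1.] Assume (L). Let $A$ be real symmetric with $\max\{\rho(A),|A|^2\}\le\alpha$, and put $Q=\sum_{s,t}A_{st}e^{-i(s-t)\omega}X_sX_t^T$. For each $\omega$ and $x>0$, with probability at least $1-e^{-x}$,
$$\rho(Q-EQ)\lesssim\sqrt{\alpha(d+x)}+\alpha(d+x).$$

### A.1. Proof of Theorem 2.1

*Part (i).* The sum defining $n\hat C_{ij}(h)$ is the sum in (A2) with $|h|$ terms removed, each of $L^2$ norm at most $4M^2$. Hence $\||\hat C(h)-C(h)|\|_2\lesssim d/\sqrt n$ for $|h|\le m$. Also $\rho(C(h))\le d\gamma(h)$. Summing over lags by (F2) proves (i).

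*Preparation for (ii) and (iii).* We use a dyadic martingale decomposition as in Liu, Xiao and Wu (2013). Put
$$
D_{t,j}=E(X_t|e_{t-j},\dots,e_t)-E(X_t|e_{t-j+1},\dots,e_t).
$$
For fixed $j$, these are reverse martingale differences in $t$, and $\|u^TD_{t,j}\|_q\le\delta(j)$ for unit $u$.

For $r\ge0$, let $X_t^r$ and $\Delta_r$ be the sums of $D_{t,j}$ and of $\delta(j)$ over $\lfloor2^{r-1}\rfloor\le j<2^r$. Then $X_t=\sum_rX_t^r$ and $\sum_r2^r\Delta_r\le2M$. Moreover, $X_t^r$ depends only on $e_{t-2^r+1},\dots,e_t$.

Write $S_I^r(\omega)=\sum_{t\in I}X_t^re^{-it\omega}$. For unit $u\in\mathbb C^d$, the inequalities of Burkholder and Minkowski give
$$
\|u^HS_I^r(\omega)\|_q\lesssim\Delta_r\sqrt{\#I},\qquad\big\||S_I^r(\omega)|\big\|_q\lesssim\Delta_r\sqrt{d\,\#I}. \tag{A.1}
$$

Let $\tilde C(h)$ be $\hat C(h)$ computed without centering. Their difference consists of three rank-one matrices built from vectors $n^{-1}\sum_{t\in I}X_t$. By (A.1), $\|\rho(\hat C(h)-\tilde C(h))\|_2\lesssim d/n$. Centering thus contributes $O(dl/n)$ to the error.

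Expanding $u^TX_h$ and $w^TX_0$ in martingale differences for the filtration of $(e_t)$ gives $\rho(C(h))\le\sum_j\delta(j)\delta(j+|h|)$. Hence
$$
\sum_{h\ge0}h\,\rho(C(h))\le M^2. \tag{A.2}
$$
Since $E\tilde C(h)=(1-|h|/n)C(h)$, the bias is $O(1/n+\sum_{h>l}\rho(C(h)))$. By (F2), it remains to bound $n^{-1}\sup_\omega\rho(Q(\omega)-EQ(\omega))$, where
$$
Q(\omega)=\sum_{s,t=1}^n\kappa_l(s-t)e^{-i(s-t)\omega}X_sX_t^T .
$$

*Part (iii).* Apply (F3) with $\alpha=(2m+1)/n$ at $8m$ frequencies, and use a union bound and (F2).

Part (ii) requires a maximal inequality.

**Lemma A.1.** *Assume* (B) *and $d\le n$. Let $\mathcal I$ be a family of intervals in $\{1,\dots,n\}$ of length at most $p$, with no point in more than three of them. Then*
$$
\Big\|\max_{I\in\mathcal I}\sup_\omega|S_I^r(\omega)|\Big\|_4\lesssim\Delta_r\sqrt d\,\big(\sqrt{p\log n}+2^{r/2}n^{1/q}\log n\big).
$$

*Proof.* Cut the time axis into consecutive blocks $B$ of length $2^r$. Up to a unimodular factor, $S^r_{I\cap B}$ has degree at most $\#(I\cap B)$. By (F2) and (A.1),
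$$
E\max_{I,B}\sup_\omega|S_{I\cap B}^r(\omega)|^q\lesssim\sum_{I,B}\#(I\cap B)\,(\Delta_r^2d2^r)^{q/2}\le3n(\Delta_r^2d2^r)^{q/2}.
$$
Let $A_B$ be block diagonal with the $d\times1$ blocks $S_{I\cap B}^r(\omega)$, where $I\in\mathcal I$ and $\omega$ runs over $8n$ equispaced points. The $A_B$ are centered. Those belonging to even-numbered blocks are independent, and so are the others. By (A.1), $\sigma^2\lesssim\Delta_r^2dp$ for both families. Now apply (F1) with $s=4$, and then (F2). ∎

*Part (ii).* Put $w_l(\theta)=(2\pi)^{-1}\sum_h\kappa_l(h)e^{-ih\theta}$. As $\kappa$ is Lipschitz, Parseval's identity for $\kappa_l$ and for its first differences gives $\int_{-\pi}^\pi(1+l^2\theta^2)|w_l|^2\,d\theta\lesssim l$. By Cauchy–Schwarz, $\int|w_l|\lesssim1$.

Write $Q=\sum_{r,r'}Q^{r,r'}$, where $Q^{r,r'}$ has $X_s^r(X_t^{r'})^T$ in place of $X_sX_t^T$. Fix $r,r'$ and set $p=m2^{\max(r,r')}$. Let $I_j=((j-1)p,jp]\cap\{1,\dots,n\}$ and $I_j^+=I_{j-1}\cup I_j\cup I_{j+1}$. Then $Q^{r,r'}=\sum_jQ_j$, where
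$$
Q_j(\omega)=\int_{-\pi}^\pi w_l(\theta)\,S_{I_j}^r(\omega-\theta)\,S_{I_j^+}^{r'}(\omega-\theta)^H\,d\theta .
$$
The function $Q_j$ depends only on $e_t$ with $(j-3)p<t\le(j+1)p$. So the $Q_j$ are independent within each residue class of $j$ modulo 4.

For unit $u$, Minkowski's and Hölder's inequalities and (A.1) give
$$
E|Q_j(\omega)u|^2+E|Q_j(\omega)^Hu|^2\lesssim\Delta_r^2\Delta_{r'}^2\,dp\,\#I_j .
$$
The sum over $j$ is $O(\Delta_r^2\Delta_{r'}^2dpn)$. By Lemma A.1,
$$
\Big\|\max_j\sup_\omega\rho(Q_j(\omega))\Big\|_2\lesssim2^{\max(r,r')}\Delta_r\Delta_{r'}\,d\,(l\log n+n^{2/q}\log^2n).
$$
In each residue class, apply (F1) with $s=2$ to the block diagonal matrices formed by the values of $Q_j$ at $8m$ equispaced frequencies. With (F2), this yields
$$
\Big\|\sup_\omega\rho(Q^{r,r'}-EQ^{r,r'})\Big\|_2\lesssim2^{r+r'}\Delta_r\Delta_{r'}\big(\sqrt{dln\log n}+dl\log^2n+dn^{2/q}\log^3n\big).
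$$
Sum over $r,r'$, divide by $n$ and use $dl\log^2n\le n$. This proves (ii).

*The final assertion.* Consistency and (A3) give constants with $\lambda I\preceq\hat\Gamma\preceq\Lambda I$, with probability tending to one. On this event $\hat D^{-1/2}\hat\Gamma\hat D^{-1/2}\succeq(\lambda/\Lambda)I$, so no eigenvalue is changed for large $n$. Finally, $\hat\Gamma^{-1}-\Gamma^{-1}=\hat\Gamma^{-1}(\Gamma-\hat\Gamma)\Gamma^{-1}$. ∎

### A.2. Proof of Theorem 4.1

For $y\in\mathbb R^{dn}$, the index $t$ refers to its $d$-dimensional blocks and $i$ to its entries. Let $y_S$ consist of the blocks with $t\in S$, and put $\nabla y=(y_{t+1}-y_t)_{t<n}$. The following lemma is deterministic.

**Lemma A.2.** *Let $G$ be symmetric and block Toeplitz, with $G_{st}=0$ for $|s-t|>m$, where $1\le m\le n/4$. Suppose $\lambda I\preceq G\preceq\Lambda I$, and let $G=LL^T$ be the Cholesky factorization.*

(i) *For every unit $b$, the vector $c=L^TJb$ satisfies*
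$$\sum_t|c_t|^2\,1\{|c_t|^2>4\Lambda/n\}\le5\Lambda m/n.$$

(ii) *Let $S(k)$ be the set of times within distance $km$ of $S$, and $\vartheta=1-\lambda/\Lambda$. For all $y$, $S$ and $k\ge1$,*
$$|(L^{-1}y)_S|\le\sqrt\Lambda\,\lambda^{-1}\big(|y_{S(k)}|+\vartheta^k|y|\big).$$

(iii) *$|\nabla L\mathbf 1|^2\lesssim d^2m$, with a constant depending only on $\lambda,\Lambda$.*

*Proof.* Since $L=GL^{-T}$ and $L^{-T}$ is upper triangular, $L_{st}=0$ unless $0\le s-t\le m$.

(i) Let $U=L\xi$ with $\xi\sim N(0,I)$, and let $\mathcal G_t=\sigma(U_1,\dots,U_t)=\sigma(\xi_1,\dots,\xi_t)$. Put $A_t=\sum_{s\le t}b^TU_s$, so that $A_n=\sqrt n\,c^T\xi$. For $m\le t\le n-m$, put $R_t=A_{t+m}-A_t$ and $p_t=E[E(R_t|\mathcal G_t)^2]$.

By $m$-dependence, $E(A_n|\mathcal G_t)=A_t+E(R_t|\mathcal G_t)$. Taking second moments gives
$$
n\sum_{s\le t}|c_s|^2=EA_t^2+2EA_tR_t+p_t .
$$
By stationarity, $EA_tR_t$ is constant for $t\ge m$, and $EA_t^2-EA_{t-1}^2$ equals a constant $s_0$ for $t>m$. Also $p_t$ is nondecreasing, because after a time shift it is the second moment of a conditional expectation given a longer past. Thus
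$$
n|c_t|^2=s_0+(p_t-p_{t-1})\ge s_0,\qquad m<t\le n-m .
$$
Since $|c|^2\le\Lambda$ and $n-2m\ge n/2$, we get $s_0\le2\Lambda$. In this range of $t$, therefore, $n|c_t|^2>4\Lambda$ implies $n|c_t|^2\le2(p_t-p_{t-1})$. These times contribute at most $2p_{n-m}/n\le2\Lambda m/n$.

The first $m$ blocks of $c$ involve only $2m$ blocks of $Jb$, and the last $m$ involve only $m$ blocks. Together they contribute at most $3\Lambda m/n$.

(ii) We approximate the inverse by a polynomial, as in Demko, Moss and Smith (1984). Let $N_k=\Lambda^{-1}\sum_{j<k}(I-G/\Lambda)^j$. Then $\rho(N_k)\le1/\lambda$ and $\rho(G^{-1}-N_k)\le\vartheta^k/\lambda$. The matrix $L^TN_k$ has block bandwidth at most $km$. The claim follows from $L^{-1}=L^TG^{-1}$.

(iii) Let $L_1$ and $L_2$ be the leading and trailing principal submatrices of $L$ of order $d(n-1)$. Let $B$ be the lower left $d(n-1)\times d$ submatrix. The Toeplitz property gives $L_1L_1^T=BB^T+L_2L_2^T$. Hence $\Theta=L_1^{-1}L_2$ is lower triangular with positive diagonal, and $\Theta\Theta^T\preceq I$. It follows that
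$$
|\Theta-I|^2\le2\sum_i(1-\Theta_{ii})\le-2\log\det\Theta\le d\log(\Lambda/\lambda).
$$
For the last step, $\det\Theta$ is the product of the last $d$ diagonal entries of $L$ divided by that of the first $d$, and all these entries lie in $[\sqrt\lambda,\sqrt\Lambda]$.

Consequently $|L_2-L_1|^2\lesssim d$. Each row of $L_2-L_1$ has at most $d(m+1)$ nonzero entries, so $|(L_2-L_1)\mathbf 1|^2\lesssim d^2m$. Finally, $\nabla L\mathbf 1=B\mathbf 1_d+(L_2-L_1)\mathbf 1$ and $|B\mathbf 1_d|^2\le\Lambda d$. ∎

To prove the theorem, work on the event $\lambda I\preceq\hat\Gamma\preceq\Lambda I$. For large $n$ we have $\hat\Gamma^\varepsilon=\hat\Gamma$ there, and Lemma A.2 applies to $G=\hat\Gamma$. Moreover $|Y|^2=n\operatorname{tr}\hat C(0)\le\Lambda dn$, so $\bar W^2\le\Lambda/\lambda$.

*Step 1: $\hat\sigma_W$ is bounded below.* Since $\kappa_l(1)=1$, the bound $G\succeq\lambda I$ gives $\hat C_{ii}(0)-\hat C_{ii}(1)\ge\lambda$. Therefore
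$$
|\nabla Y|^2+|Y_1|^2+|Y_n|^2=2n\operatorname{tr}\{\hat C(0)-\hat C(1)\}\ge2\lambda dn,
$$
and $|Y_1|^2+|Y_n|^2=O_P(d)$ by (A4). On the other hand, $Y=L(W-\bar W\mathbf 1)+\bar WL\mathbf 1$. By Lemma A.2(iii),
$$
|\nabla Y|\le2\sqrt{\Lambda dn}\,\hat\sigma_W+O(d\sqrt m).
$$
As $dm=o(n)$, we obtain $\hat\sigma_W^2\ge\lambda/(4\Lambda)$ with probability tending to one.

*Step 2: large residuals carry little mass.* By (A4), $H=(nd^2)^{-1}\sum_t|Y_t|^4=O_P(1)$. By Cauchy–Schwarz, every set $S$ of times satisfies $|Y_S|^2\le dn\sqrt{H\,\#S/n}$.

Fix $\tau>0$. Since $\sum_iZ_i^2=dn$, at most $d/\tau$ entries satisfy $Z_i^2>\tau n$. Let $S$ be the set of their times, so that $\#S(k)\le(2km+1)d/\tau$. By Step 1 and Lemma A.2(ii),
$$
\ell_n(\tau):=\frac1{dn}\sum_iZ_i^2\,1\{Z_i^2>\tau n\}\lesssim\sqrt{\frac{H(2km+1)d}{\tau n}}+\vartheta^{2k}+\frac1{\tau n}.
$$
Letting $n\to\infty$ and then $k\to\infty$ gives $\ell_n(\tau)=o_P(1)$.

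*Step 3: the Lindeberg condition.* We have $\sqrt n\,b^T\bar Y^*=\sum_ic_iZ_i^*$ with $c=L^TJb$ and $\hat v^2=|c|^2\ge\lambda$. By Lemma A.2(i), for every $\tau>0$,
$$
\frac1{\hat v^2}\sum_ic_i^2\,E^*\big[Z_i^{*2}1\{|c_iZ_i^*|>\tau\hat v\}\big]\le\frac{5\Lambda m}{\lambda n}+\ell_n\Big(\frac{\tau^2\lambda}{4\Lambda}\Big)=o_P(1).
$$
The bound does not involve $b$. Lindeberg's theorem, applied along almost surely convergent subsequences, completes the proof. ∎

### A.3. Proof of Theorem 4.2

*Sufficiency.* Theorem 2.1(i) gives $|\hat v^2-v^2|\le\rho(\hat\Gamma^\varepsilon-\Gamma)=o_P(1)$. With (A3), it also gives the eigenvalue condition of Theorem 4.1. That theorem and (A5) prove (i). Under (4.1), we have $d\sum_{h>l}\gamma(h)\le dl^{-g}\sum_{h>l}h^g\gamma(h)\to0$, so (i) applies.

*A Gaussian computation.* Let $\mathbf X$ be the $d\times n$ data matrix, $\Pi=I-\mathbf 1\mathbf 1^T/n$, and $T_{st}=(1-|s-t|/n)\kappa_l(s-t)$. Then
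$$
J^T\hat\Gamma J=n^{-1}\mathbf X\Pi T\Pi\mathbf X^T,\qquad\rho(T)\le2m+1,\qquad|T|^2\le n(2m+1). \tag{A.3}
$$
Suppose that $(b^TX_t)$ is Gaussian with autocovariances $\phi(h)$ and $\sum_h|\phi(h)|\le3/2$. The matrix $\Pi T\Pi-T$ has rank at most two and norm $O(l)$. Hence $a^T\hat\Gamma a$ has mean $\sum_h\kappa_l(h)\phi(h)+O(l/n)$. Its variance is at most $2(3/2)^2|T|^2/n^2$. Thus
$$
a^T\hat\Gamma a=\sum_h\kappa_l(h)\phi(h)+O_P(\sqrt{l/n}). \tag{A.4}
$$

*Necessity.* Suppose (4.1) fails. Put $b=d^{-1/2}\mathbf 1_d$ and
$$X_t=b\,\xi_t+(I-bb^T)N_t .$$
Given a fair random sign $\varsigma$, let $(\xi_t)$ be centered, stationary and Gaussian, with autocovariances satisfying $\phi(0)=1$ and $\sum_{h\ne0}|\phi(h)|\le1/2$. The $N_t$ are i.i.d. $N(0,I_d)$, independent of $(\varsigma,\xi)$.

We specify $\phi$ for $n$ in an infinite set $\mathcal N$, thinned so that $\sum_{n\in\mathcal N}d^{-1/2}<\infty$. All unspecified values $\phi(h)$ with $h\ne0$ are zero.

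*Case 1: $dl/\sqrt n$ is bounded away from zero on $\mathcal N$.* With $k=\lfloor l\rfloor$, put
$$
\phi(h)=\frac{\varsigma}{8k}\quad(1\le|h|\le k),\qquad\phi(h)=-\frac{\varsigma}{8k}\quad(m<|h|\le m+k).
$$
Unconditionally the process is white noise with $\Gamma=I$. So (A1) and (A3) hold, and $v^2=1$. Since $\sum_{h\ne0}\phi(h)=0$, every unit linear combination of $\sqrt n\bar X$ is conditionally normal with variance $1+O(l/n)$. This gives (A5). However, (A.4) yields
$$\hat v^2\ge a^T\hat\Gamma a=1+\varsigma/4+o_P(1)\quad\text{along }\mathcal N .$$

*Case 2: $d/l^g\to\infty$ on $\mathcal N$.* Thin $\mathcal N$ further so that $\sum_{\mathcal N}l^g/d<\infty$, and put $\phi(\pm(m+1))=-1/4$. Then $\sum_{h\neq0}|h|^g\gamma(h)\lesssim\sum_{\mathcal N}l^g/d$, so (A1) holds. The process is Gaussian and $I/2\preceq\Gamma\preceq3I/2$, which gives (A3) and (A5). Along $\mathcal N$ we have $v^2\to1/2$, whereas $\hat v^2\ge1+o_P(1)$ by (A.4).

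In both cases validity fails. It remains to check (A2) and (A4′).

For (A2), the conditional autocovariance matrices are $I$ at lag zero and have entries $\phi(h)/d$ at other lags. By Isserlis' formula, $\sum_{t=1}^nX_{i,t+h}X_{j,t}$ has conditional variance $O(n)$. Its conditional mean differs from $nC_{ij}(h)$ by at most $n/(8kd)=O(\sqrt n)$ in Case 1, and by zero in Case 2. Centering subtracts $\bar X_j\sum_tX_{i,t+h}$, which is bounded in $L^2$. So (A2) holds.

For (A4′), the Fourier coefficients of $\log\sum_h\phi(h)e^{-ih\omega}$ have absolute sum at most $\log2$. Exponentiating the analytic half of this series gives an invertible representation $\xi_t=\sum_{j\ge0}\psi_j\zeta_{t-j}$ with $\sum_j|\psi_j|\le\sqrt2$. Here the $\zeta_t$ are i.i.d. $N(0,1)$ and independent of $\varsigma$.

By the ergodic theorem, $\phi$ and hence the $\psi_j$ are determined by the remote past. Thus $E(X_0|\mathcal F_{-\infty})=0$. For $j\ge1$ we have $P_0X_{i,j}=d^{-1/2}\psi_j\zeta_0$, which vanishes for $n\notin\mathcal N$. Hence
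$$\sum_{j\ge1}\sup_{n,i}\|P_0X_{i,j}\|_4\lesssim\sum_{n\in\mathcal N}d^{-1/2}<\infty .$$
The term $j=0$ and the bound on $\|\bar X_i\|_4$ follow from conditional normality. ∎

### A.4. Proof of Theorem 4.3

Condition (A4) follows from (A.1). As in the preceding proof, Theorems 2.1 and 4.1 reduce the claim to (A5).

Replace $b^TX_t$ by $\sum_{r\le R}b^TX_t^r$. By (A.1), this changes $\sqrt n\,b^T\bar X$ by $O(2^{-R})$ in $L^2$, uniformly in $n$. The new array is $2^R$-dependent and has bounded fourth moments. For large fixed $R$, (A3) shows that the variance of its normalized sum is bounded above and away from zero. Its standardized sum is therefore asymptotically normal by the central limit theorem for finitely dependent arrays [Berk (1973)]. Letting $R\to\infty$ proves (A5). ∎

### A.5. Proof of Theorem 4.4

Let $V=\sum_hC(h)$. Let $N$ be a centered Gaussian vector whose covariance is the correlation matrix of $V$. By (A.2) and Theorem 2.1(ii),
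$$
\rho(J^T\hat\Gamma^\varepsilon J-V)=o_P(\log^{-2}n), \tag{A.5}
$$
and by (A3), $\min_jV_{jj}$ is bounded away from zero. We use four published results.

(a) Suppose $q\ge4$, $\sum_{j\ge k}\delta(j)\lesssim1/(k+1)$, $\min_jV_{jj}\gtrsim1$ and $d\log^{3q/2}(dn)=o(n^{q/2-1})$. Then the Kolmogorov distance between $\max_j\sqrt n|\bar X_j|/V_{jj}^{1/2}$ and $\max_j|N_j|$ tends to zero [Zhang and Wu (2017), Theorem 3.2 and Remark 1].

(b) An interval of length $\tau$ contains $\max_j|N_j|$ with probability $O(\tau\sqrt{\log d})$ [Chernozhukov, Chetverikov and Kato (2015)].

(c) Consider a sum of $n'$ independent centered vectors in $\mathbb R^d$, with entries bounded by $\alpha\ge n'^{-1/2}$. Suppose the coordinates of the sum have variances in $[1/2,2]$. Then its law differs from the matching Gaussian law by $O((\alpha^2\log^5(dn'))^{1/4})$ on rectangles [Chernozhukov et al. (2022), Theorem 2.1].

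(d) A centered Gaussian law whose covariances are within $\tau$ of those of $N$ differs from the law of $N$ by $O(\sqrt\tau\log d)$ on rectangles [ibid., Proposition 2.1].

The hypotheses of (a) hold here. By (b), perturbations of order $o_P(\log^{-1/2}n)$ are negligible. Hence (A.5) allows us to replace $V_{jj}^{1/2}$ by $\hat v_j$ in (a).

For the bootstrap statistic, write $\sqrt n\bar Y_j^*=c^{(j)T}Z^*$. Obtain $\tilde c^{(j)}$ by setting to zero the blocks of squared length above $4\Lambda/n$. By Lemma A.2(i),
$$
E^*\max_j|(c^{(j)}-\tilde c^{(j)})^TZ^*|^2\le5\Lambda dm/n=O(n^{-\eta}),
$$
and the bootstrap covariances change by $O(\sqrt{m/n})$.

Next, apply Lemma A.2(ii) with $S=\{t\}$ and $k$ a large multiple of $\log n$. This gives $\max_t|W_t|\lesssim1+\max_I|Y_I|$, where $I$ runs over a partition into intervals of length $2km+1$. By Parseval's identity,
$$|Y_I|\le\sum_r\sup_\omega|S_I^r(\omega)|+\sqrt{\#I}\,|\bar X|.$$
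Lemma A.1 and the lower bound on $\hat\sigma_W$ now give
$$\max_iZ_i^2=O_P\big(d(l+n^{2/q})\log^2n\big).$$

With probability tending to one, all summands $\tilde c_i^{(j)}Z_i^*/\hat v_j$ are thus bounded by $n^{-\eta/3}$. Apply (c), then (d) with (A.5), and use (b) to restore the deleted blocks. The bootstrap maximum is then also within Kolmogorov distance $o_P(1)$ of $\max_j|N_j|$. ∎

### A.6. Proof of Theorem 5.1

Put $z=dl/n$. Choose $\chi'<\chi$ and $\eta>0$ such that $(\chi'-2\eta)z\ge1$ for large $n$. Let $\nu_1\le\dots\le\nu_n$ be the eigenvalues of $\Pi T\Pi$ in (A.3). Then
$$|\nu_i|\le2m+1,\qquad\sum_i\nu_i^2\le n(2m+1),\qquad\sum_i\nu_i=n+O(l).$$

*Step 1: many $\nu_i$ are negative.* Let $u_0$ attain the minimum defining $\chi$. On an interval of length $p=\lceil Kl\rceil$, consider the unit vector with entries $p^{-1/2}e^{iu_0t/l}$. Its Rayleigh quotient for $T$ is
$$
\sum_{|h|<p}\Big(1-\frac{|h|}p\Big)\Big(1-\frac{|h|}n\Big)\kappa_l(h)\cos\frac{u_0h}l=l\{-\chi+O(1/K)+o(1)\}.
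$$
This is at most $-\chi'l$ for a large fixed $K$ and all large $n$.

There are $\lfloor n/(p+m)\rfloor$ such vectors with supports more than $m$ apart. They are orthogonal and $T$-orthogonal, and imposing orthogonality to $\mathbf 1$ costs at most one dimension. For every sufficiently small fixed $\tau>0$, we therefore have $\nu_k\le-\chi'l$ with $k=\lfloor\tau n/l\rfloor$. Note that $k\to\infty$ and $k/d\le\tau\chi$.

*Step 2: $F=J^T\hat\Gamma J$ is negative on a $k$-dimensional space.* By rotation invariance, $F=n^{-1}\sum_i\nu_ig_ig_i^T$ with i.i.d. $g_i\sim N(0,I_d)$. Let $\mathcal E$ be the span of $g_1,\dots,g_k$.

With probability at least $1-e^{-k/2}$, the smallest singular value of $(g_1,\dots,g_k)$ is at least $\sqrt d-2\sqrt k$ [Davidson and Szarek (2001), Theorem II.13]. On unit vectors of $\mathcal E$, the terms $i\le k$ then contribute at most $-\chi'z(1-2\sqrt{k/d})^2$.

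Given $\mathcal E$, the projections of the remaining $g_i$ onto $\mathcal E$ are independent standard normal vectors. Apply (F3) in dimension $k$, with $x=k$ and $\alpha=(2m+1)/n$. With probability tending to one, the terms $i>k$ contribute at most
$$n^{-1}\sum_{i>k}\nu_i+O(\sqrt\tau)=1+O(\sqrt\tau).$$
Fix $\tau$ small enough. By the choice of $\eta$, with probability tending to one, $u^TFu\le-\eta z$ for all unit $u\in\mathcal E$.

*Step 3: the correction inflates the variance.* Put $A=J^T(\hat\Gamma^\varepsilon-\hat\Gamma)J$. Then $A\succeq0$ and $A\succeq-F$. On the event of Step 2, $A$ has $k$ eigenvalues of size at least $\eta z$. So $A\succeq\eta z\,\Pi_k$ for some orthogonal projection $\Pi_k$ of rank $k$.

Changing the signs of coordinates preserves the law of the data and conjugates $A$ by the same signs. Hence $b^TAb$ has the law of $s^TAs/d$, where $s$ is an independent vector of random signs. Given the data, $s^T\Pi_ks$ has mean $k$ and variance at most $2k$. With probability tending to one, therefore,
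$$
b^TAb\ge\frac{\eta zk}{2d}=\frac{\eta\tau}2+o(1).
$$
By (A.4), $b^TFb=1+o_P(1)$. Since $\hat v^2=b^TFb+b^TAb$, the theorem holds with $c_0=\eta\tau/4$. ∎
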